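\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\op}{{\textit{op}}}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\CX}{\C/{\X_T}}
\newcommand{\CXR}{(\C/{\X_T})_{\R}}

\begin{document}

\title[Rigid objects and calculus of fractions]{Rigid objects and calculus of
fractions: a short proof of a theorem of Buan and Marsh}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the following theorem of Buan and Marsh. If $T$ is a
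rigid object in a Hom-finite triangulated category $\C$, then the regular
morphisms in the quotient of $\C$ by the kernel of $\Hom_{\C}(T,-)$ admit a
calculus of left and right fractions, and inverting them gives the category of
finite dimensional $\End_{\C}(T)^{\op}$-modules. The proof consists of three
applications of one observation: every surjection out of a module
$\Hom_{\C}(T,X)$ is realised by a cone.
\end{abstract}

\maketitle

\section*{Introduction}

Let $T$ be an object of a Hom-finite triangulated category $\C$ over a field
$k$, and suppose that $T$ is \emph{rigid}, i.e.\ that
$\Hom_{\C}(T,\Sigma T)=0$, where $\Sigma$ is the suspension. The functor
$H=\Hom_{\C}(T,-)$ takes values in the category $\module\Gamma$ of finite
dimensional modules over $\Gamma=\End_{\C}(T)^{\op}$, and one would like to
rebuild $\module\Gamma$ from $\C$.

When $T$ is cluster-tilting, it is enough to factor out the objects killed by
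$H$; see~\cite{bmr,kr,kz}. For a general rigid object, $\module\Gamma$ is a
subquotient of $\C$ by~\cite[Prop.\ 6.2]{iy} and a Gabriel-Zisman localisation
of $\C$ by~\cite{bm1}. Buan and Marsh~\cite{bm2} refined the latter result as
follows. Here a morphism is called \emph{regular} if it is both a monomorphism
and an epimorphism.

\begin{maintheorem}
Suppose that $T$ is a rigid object in a skeletally small, Hom-finite
triangulated $k$-category $\C$. Write $\X_T$ for the class of objects killed by
$\Hom_{\C}(T,-)$. Then the class $\R$ of regular morphisms in $\CX$ admits a
calculus of left and right fractions, and $\Hom_{\C}(T,-)$ induces an
equivalence
$$\CXR\simeq\module\End_{\C}(T)^{\op}.$$
\end{maintheorem}

In~\cite{bm2}, $\C$ is also assumed to be Krull-Schmidt and to have Serre
duality. The proof there uses Wakamatsu's Lemma and Serre duality to show that
$\CX$ has kernels, cokernels, enough projectives and enough injectives, and
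hence is integral. Results of Rump~\cite{rump} then give the calculus of
fractions and show that $\CXR$ is abelian. Finally, this abelian category is
identified by finding a projective generator.

Our approach needs none of these steps. We observe that any surjection of
modules $HX\to M$ is realised by the cone of a map $T^n\to X$
(Lemma~\ref{l:cone}), and we apply this to three surjections.
\begin{enumerate}
\item[(i)] The surjection $HX\to 0$ shows that $H$ is faithful on $\CX$.
\item[(ii)] A surjection $\Gamma^n\to M$ shows that $H$ is dense and that every
module map $\varphi\colon HX\to HY$ is a right fraction.
\item[(iii)] The surjection $(\varphi,1)\colon HX\oplus HY\to HY$ shows that
$\varphi$ is also a left fraction.
\end{enumerate}
The theorem is a formal consequence. From the triangulated structure we use
only the existence of cones and the long exact Hom sequences. In particular,
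we use neither the octahedral axiom nor a duality, and we never construct a
morphism of triangles.

The closest earlier work is that of Beligiannis~\cite[Theorem A]{bel}, who gave
a shorter proof than that of~\cite{bm2}, valid for contravariantly finite rigid
subcategories and without Serre duality. The extra generality of the statement
above is therefore due to him. He also shows that the localisation functor is
faithful, preserves kernels and cokernels, and has a fully faithful left
adjoint; this adjoint corresponds to our step (ii). We have not been able to
consult the details in~\cite[Sect.\ 4]{bel}, so we cannot compare the two proofs
step by step, and there may be further overlap.

The cone that we use is the one with which cokernels are constructed
in~\cite[Lemma 3.4]{bm2}. Step (i) is~\cite[Lemma 2.3]{bm1}. Step (ii) is the
argument with projective presentations from~\cite[Prop.\ 6.2]{iy}
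and~\cite[Lemma 4.3]{bm1}, except that the target is allowed to be an arbitrary
object. This makes the octahedral construction of~\cite[Lemma 3.3]{bm1}
unnecessary. Our contribution is to reduce the whole theorem to
Lemma~\ref{l:cone}, and in particular to obtain the left fractions from (iii).
Generalisations to cotorsion pairs, which pass through integral categories, can
be found in~\cite{nakaoka,hs,ogawa1}. For approaches to these localisations by
homotopical algebra and by extriangulated categories, see~\cite{palu}
and~\cite{ogawa2} respectively.

In Section~\ref{s:notation} we fix notation. In Section~\ref{s:properties} we
prove the lemma on cones and deduce that $H$ is faithful and dense. In
Section~\ref{s:fractions} we obtain the calculus of fractions, and in
Section~\ref{s:main} the equivalence. In Section~\ref{s:integral}, which is not
needed for the theorem, we recover the result of~\cite{bm2} that $\CX$ is
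integral when $\C$ has Serre duality.

\section{Notation}
\label{s:notation}

Throughout, $\C$, $T$, $\X_T$ and $\R$ are as in the theorem,
$\Gamma=\End_{\C}(T)^{\op}$, and
$H=\Hom_{\C}(T,-)\colon\C\to\module\Gamma$, with $\Gamma$ acting by
precomposition. The functor $H$ takes triangles to exact sequences, and rigidity
says that $H(\Sigma T)=0$. The module $H(T^n)$ is free of rank $n$, and for every
object $Y$ the map
\begin{equation}\label{e:yoneda}
\Hom_{\C}(T^n,Y)\longrightarrow\Hom_{\Gamma}(H(T^n),HY),\qquad f\mapsto Hf,
\end{equation}
is bijective, since both sides are identified with $(HY)^n$.

The category $\CX$ is the quotient of $\C$ by the ideal of maps factoring
through an object of $\X_T$, and $\underline{f}$ is the class of a map $f$. As
$H$ kills this ideal, it induces a functor $\CX\to\module\Gamma$, which we also
call $H$.

\section{Properties of the functor $H$}
\label{s:properties}

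The following lemma is the only place in the proof of the theorem where
rigidity is used.

\begin{lemma}\label{l:cone}
Let $X$ be an object of $\C$ and $\pi\colon HX\to M$ a surjection in
$\module\Gamma$. Then there is a map $q\colon X\to Z$ in $\C$ with the following
properties.
\begin{enumerate}
\item[(a)] There is an isomorphism $\theta\colon HZ\to M$ with
$\theta\circ Hq=\pi$.
\item[(b)] Every map $f\colon X\to Y$ in $\C$ such that $Hf$ vanishes on
$\ker\pi$ factors through $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\ker\pi$ is finitely generated, so by~\eqref{e:yoneda} it is the
image of $Ha$ for some $a\colon T^n\to X$. Choose a triangle
$$T^n\xrightarrow{\ a\ }X\xrightarrow{\ q\ }Z\longrightarrow\Sigma T^n.$$
Since $H(\Sigma T^n)=0$, the map $Hq$ is a cokernel of $Ha$. So is $\pi$, and
this gives~(a). For $f$ as in (b) we have $H(fa)=0$. Hence $fa=0$
by~\eqref{e:yoneda}, and $f$ factors through $q$.
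\end{proof}

\begin{lemma}\label{l:faithful}
\begin{enumerate}
\item[(a)] The functor $H\colon\CX\to\module\Gamma$ is faithful.
\item[(b)] A map $\underline{f}$ in $\CX$ is a monomorphism (respectively, an
epimorphism) if and only if $Hf$ is injective (respectively, surjective). Thus
$\R$ is the class of maps inverted by $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\colon X\to Y$ be a map in $\C$.

(a) Apply Lemma~\ref{l:cone} to $HX\to 0$. The resulting object $Z$ lies in
$\X_T$. If $Hf=0$, then $f$ factors through $Z$, so $\underline{f}=0$.

(b) A faithful functor reflects monomorphisms and epimorphisms. For the
converse, choose a triangle
$$\Sigma^{-1}C\xrightarrow{\ h\ }X\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }C.$$
If $\underline{f}$ is a monomorphism, then $fh=0$ forces $\underline{h}=0$, so
$Hh=0$ and $Hf$ is injective. If $\underline{f}$ is an epimorphism, then $gf=0$
forces $\underline{g}=0$, so $Hg=0$ and $Hf$ is surjective.
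\end{proof}

\begin{lemma}\label{l:dense}
For each $M$ in $\module\Gamma$ there is an object $P$ of $\C$ with
$HP\simeq M$ such that, for every object $Y$, every module map $HP\to HY$ is
induced by a map $P\to Y$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:cone} to a surjection $\pi\colon H(T^n)\to M$. We obtain
$q\colon T^n\to P$ with $HP\simeq M$. Given $\psi\colon HP\to HY$,
use~\eqref{e:yoneda} to write $\psi\circ Hq=Hf$. Then $Hf$ vanishes on
$\ker Hq=\ker\pi$, so $f=gq$ for some $g\colon P\to Y$. Since $Hq$ is
surjective, $\psi=Hg$.
\end{proof}

\section{Calculus of fractions}
\label{s:fractions}

In this section and the next, maps between objects of $\C$ are taken in $\CX$,
and we omit the underlining. We first express module maps as fractions.

\begin{lemma}\label{l:fractions}
Let $\varphi\colon HX\to HY$ be a map in $\module\Gamma$.
\begin{enumerate}
\item[(a)] There are maps $X\xleftarrow{\,r\,}P\xrightarrow{\,f\,}Y$ with
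$r\in\R$ and $\varphi=Hf\circ(Hr)^{-1}$.
\item[(b)] There are maps $X\xrightarrow{\,g\,}Z\xleftarrow{\,s\,}Y$ with
$s\in\R$ and $\varphi=(Hs)^{-1}\circ Hg$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $P$ as in Lemma~\ref{l:dense} for $M=HX$. An isomorphism $HP\to HX$
is then of the form $Hr$, and $\varphi\circ Hr$ is of the form $Hf$.

(b) Apply Lemma~\ref{l:cone} to the surjection
$$(\varphi,1)\colon H(X\oplus Y)=HX\oplus HY\longrightarrow HY,$$
and write $q=(g,s)\colon X\oplus Y\to Z$. Then $\theta\circ Hg=\varphi$ and
$\theta\circ Hs=1$. As $\theta$ is an isomorphism, $Hs$ is invertible with
inverse $\theta$.

The maps $r$ and $s$ lie in $\R$ by Lemma~\ref{l:faithful}(b).
\end{proof}

We recall from~\cite[I.2]{gz} the three conditions for $\R$ to admit a
\emph{calculus of right fractions}.
\begin{enumerate}
\item[(RF1)] The class $\R$ contains all identities and is closed under
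composition.
\item[(RF2)] Given $g\colon X\to Z$ and $s\colon Y\to Z$ with $s\in\R$, there
are $r\colon P\to X$ and $f\colon P\to Y$, with $r\in\R$, making the following
square commute:
\begin{equation}\label{e:square}
\vcenter{\xymatrix{
P \ar[r]^{r} \ar[d]_{f} & X \ar[d]^{g} \\
Y \ar[r]_{s} & Z
}}
\end{equation}
\item[(RF3)] If $sf=sf'$ with $s\in\R$, then $fr=f'r$ for some $r\in\R$.
\end{enumerate}
The dual conditions (LF1)--(LF3) define a \emph{calculus of left fractions}.
In particular, (LF2) asks for $g$ and $s\in\R$ completing~\eqref{e:square} when
$f$ and $r\in\R$ are given.

\begin{proposition}\label{p:calculus}
The class $\R$ admits a calculus of left and right fractions.
\end{proposition}

\begin{proof}
Conditions (RF1) and (LF1) are clear. Regular morphisms can be cancelled on
either side, so (RF3) and (LF3) hold, with an identity as the required map.

Since $H$ is faithful, a square~\eqref{e:square} with $r,s\in\R$ commutes if and
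only if
$$Hf\circ(Hr)^{-1}=(Hs)^{-1}\circ Hg.$$
Given $g$ and $s$, Lemma~\ref{l:fractions}(a) solves this equation for $f$ and
$r$, proving (RF2). Given $f$ and $r$, Lemma~\ref{l:fractions}(b) solves it for
$g$ and $s$, proving (LF2).
\end{proof}

\section{The equivalence between $\CXR$ and $\module\Gamma$}
\label{s:main}

The localisation $\CXR$ exists because $\C$ is skeletally small. It has the same
objects as $\C$. Writing $[f]$ for the image of a map $f$ of $\CX$, its morphisms
are composites of morphisms $[f]$ and $[r]^{-1}$ with $r\in\R$;
see~\cite[I.1]{gz}. Condition (RF2) allows us to rewrite $[s]^{-1}[g]$ as
$[f][r]^{-1}$. Together with (RF1), this shows that every morphism has the form
$[f][r]^{-1}$.

As $H$ inverts $\R$, the universal property of localisation gives a functor
$H'\colon\CXR\to\module\Gamma$ with $H'X=HX$ and $H'[f]=Hf$. The following result
and Proposition~\ref{p:calculus} together make up the theorem of the
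introduction.

\begin{theorem}\label{t:main}
The functor $H'\colon\CXR\to\module\Gamma$ is an equivalence.
\end{theorem}

\begin{proof}
It is dense by Lemma~\ref{l:dense} and full by Lemma~\ref{l:fractions}. Let
$u=[f_1][r_1]^{-1}$ and $v=[f_2][r_2]^{-1}$ be morphisms $X\to Y$ with
$H'u=H'v$. By (RF2) there are maps $a_1\in\R$ and $a_2$ with $r_1a_1=r_2a_2$.
This composite, say $t$, lies in $\R$, and
$$u[t]=[f_1a_1],\qquad v[t]=[f_2a_2].$$
Applying $H'$ gives $H(f_1a_1)=H(f_2a_2)$, so $f_1a_1=f_2a_2$ by
Lemma~\ref{l:faithful}(a). Since $[t]$ is invertible, $u=v$. Hence $H'$ is
faithful.
\end{proof}

In particular, $\CXR$ is abelian. The equivalence is $k$-linear for the usual
linear structure on fractions, since $H'([f][r]^{-1})=Hf\circ(Hr)^{-1}$ is linear
in $f$.

\begin{remark}
The same proof gives~\cite[Theorem A]{bel}. Let $\C$ be any skeletally small
triangulated category and $\T$ a full additive subcategory with
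$\Hom_{\C}(\T,\Sigma\T)=0$. Put $HX=\Hom_{\C}(-,X)|_{\T}$, and assume that $\T$
is contravariantly finite, i.e.\ that each functor $HX$ is finitely generated.
Then $HX$ is finitely presented: if $W\to T_0\to X\to\Sigma W$ is a triangle with
$T_0\in\T$ and $HT_0\to HX$ surjective, the kernel of this surjection is a
quotient of $HW$.

Now replace $\module\Gamma$ by the category of finitely presented contravariant
additive functors on $\T$, and the objects $T^n$ by objects of $\T$. The
bijection~\eqref{e:yoneda} becomes Yoneda's Lemma. In Lemma~\ref{l:cone},
$\ker\pi$ is finitely generated because it is the kernel of a surjection between
finitely presented functors. Nothing else changes.
\end{remark}

\section{Kernels, cokernels and integrality}
\label{s:integral}

An additive category with kernels and cokernels is \emph{integral} if its
epimorphisms are stable under pullback and its monomorphisms are stable under
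pushout. Although we have not needed this property, it also follows quickly from
Lemma~\ref{l:cone}. By \emph{Serre duality} we mean an autoequivalence $\nu$ of
$\C$ with natural isomorphisms $\Hom_{\C}(X,Y)\simeq D\Hom_{\C}(Y,\nu X)$, where
$D=\Hom_k(-,k)$.

\begin{proposition}[{cf.\ \cite[Thm.\ 3.1 and Cor.\ 3.10]{bm2}}]
\mbox{}
\begin{enumerate}
\item[(a)] The category $\CX$ has cokernels, and $H$ preserves them.
\item[(b)] If $\C$ has Serre duality, then $\CX$ also has kernels and is
integral.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Given $f\colon X\to Y$ in $\C$, apply Lemma~\ref{l:cone} to
$HY\to\coker Hf$ to obtain $q\colon Y\to Z$. Then $Hq$ is a cokernel of $Hf$. By
Lemma~\ref{l:faithful}, $\underline{q}$ is an epimorphism and
$\underline{q}\,\underline{f}=0$. If $\underline{p}\,\underline{f}=0$, then $Hp$
vanishes on the image of $Hf$, so $p$ factors through $q$. Thus $\underline{q}$
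is a cokernel of $\underline{f}$.

(b) Put $S=\nu T$. Then $\X_T$ consists of the objects $X$ with
$\Hom_{\C}(X,S)=0$, and
$$\Hom_{\C}(\Sigma^{-1}S,S)\simeq D\Hom_{\C}(T,\Sigma^{-1}S)
\simeq D\Hom_{\C}(\Sigma T,S)=0,$$
since $\Sigma T$ lies in $\X_T$. So $S$ is rigid in $\C^{\op}$, and the
corresponding quotient of $\C^{\op}$ is $(\CX)^{\op}$. By (a), $\CX$ has kernels.

No non-zero map from $T$ factors through $\X_T$, so $H=\Hom_{\CX}(T,-)$, and
this functor preserves kernels. Being additive, $H$ therefore preserves
pullbacks, and by (a) it preserves pushouts. By Lemma~\ref{l:faithful}(b), it
preserves and reflects both epimorphisms and monomorphisms. Hence $\CX$ inherits
integrality from the abelian category $\module\Gamma$.
\end{proof}

\end{document}
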